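\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the Kalton--Lancien theorem]
{An elementary proof of the Kalton--Lancien theorem on $L^p$-maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 47D06, Secondary: 46B03, 46B15, 46C15}

\begin{abstract}
Kalton and Lancien proved that a Banach space with an unconditional basis
has the maximal regularity property only if it is isomorphic to $\ell_2$.
We give a short direct proof, which uses no classification theorem for
bases and has no exceptional cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $-B$ generate a bounded analytic semigroup $S$ on a complex Banach
space $X$, and let $0<T<\infty$. The Cauchy problem
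$$\left\{
\begin{array}{ll}
u'(t)+Bu(t)=f(t),\qquad 0\le t<T,\\
u(0)=0
\end{array}\right.$$
has the mild solution $u(t)=\int_0^tS(t-s)f(s)\,ds$. If $u'$ lies in
$L^p([0,T);X)$ for every $f$ in that space, $B$ has {\it maximal
regularity (MR)}. The choice of $T$ and of $p\in(1,\infty)$ is immaterial
\cite{DO}. The space $X$ has the {\it maximal regularity property (MRP)}
when all such operators $B$ have (MR).

Every Hilbert space has (MRP), by a theorem of de Simon \cite{DE}.
Answering a question of Br\'ezis, Kalton and Lancien \cite{KL} proved the
converse for spaces with an unconditional basis, and deduced it for
separable Banach lattices. They show that (MRP) makes every block basis of
every permutation of the basis span a complemented subspace. A theorem of
Lindenstrauss and Tzafriri \cite{LT}, which rests on Zippin's description
of perfectly homogeneous bases \cite{Z}, then leaves only $c_0$ and the
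spaces $\ell_p$. The spaces $c_0$ and $\ell_1$ are excluded by separate
computations, and the remaining values $p\ne2$ by Pe\l czy\'nski's
isomorphism between $\ell_p$ and $(\sum\oplus\,\ell_2^n)_p$ \cite{PE}.
Fackler \cite{F} gave a second proof, which has the merit of producing a
counterexample that is a multiplier of a Schauder basis. It uses the
$R$-boundedness condition of Cl\'ement and Pr\"uss \cite{CP} and the
Lindenstrauss--Zippin theorem \cite{LZ} on the existence of non-symmetric
bases. It therefore also depends on \cite{Z} and \cite{PE}, and it also
treats $c_0$ and $\ell_1$ separately. See \cite[Chapter 17]{HNVW} for an
account of the subject.

The proof given here (Theorem \ref{basis}) needs none of these results.
We split the basis into two halves and arrange one half into finite cubes
$\{-1,1\}^J$. A first use of (MRP) shows that the translations of the
cubes are uniformly bounded, so that martingale differences on the cubes
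form a Schauder decomposition. A second use compares the other half of the
basis with the Rademacher functions of the cubes. Since these functions
all have the same modulus, Khintchine's inequality gives a lower
$\ell_2$-estimate, whatever the norm may be. The same argument in the dual
gives the upper estimate. The proof is self-contained apart from basic
functional analysis. We then recover the results of \cite{KL} on
unconditional decompositions, Bochner spaces and lattices. For Bochner
spaces we no longer need the theorem of Coulhon and Lamberton or Pisier's
$K$-convexity theorem, both of which are used in \cite{KL}.

Several ingredients come from earlier work. Proposition \ref{trans} and
Theorem \ref{rad} are variants of Proposition 2.1 and Theorem 3.1 of
\cite{KL}, which were inspired by Le Merdy \cite{LE}, and generators built
from Schauder decompositions go back to \cite{BC} and \cite{V}. We prove
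the versions that we need. That (MRP) forces an unconditional basis to be
symmetric is the key step of \cite{F}. Rademacher vectors on blocks of a
basis and averaging projections are classical tools; see \cite{PE} and
\cite{TZ}. The closest argument is that of \cite[Theorem 3.1]{KL2}, where,
in a space of non-trivial type, a block sequence is paired with the bases
of well complemented Euclidean subspaces supplied by theorems of Figiel,
Tomczak-Jaegermann and Pisier. What is new here is that one can pair it
with Rademacher vectors instead, without knowing that their span is either
Euclidean or well complemented.

\section{Notation and basic facts}

All spaces are complex. Square brackets denote closed linear spans, and
$x^*\otimes y$ is the operator $x\mapsto x^*(x)y$. For a $2\pi$-periodic
function $f$, scalar or vector valued, $\|f\|_r$ is its $L^r$-norm with
respect to $dt/2\pi$ on $[0,2\pi)$, and $\hat f(k)$ is its $k$-th Fourier
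coefficient. We put
$$\gamma_n(t)=e^{i2^nt},\qquad n\ge1.$$

A {\it Schauder decomposition} of $X$ is a sequence $(P_n)_{n\ge1}$ of
non-zero bounded projections such that $P_nP_k=0$ for $n\ne k$ and
$x=\sum P_nx$ for all $x\in X$. The partial sums of $\sum P_n$ are then
uniformly bounded. We write $X_n=P_nX$, and $X_0$ for the linear span of
the $X_n$. The decomposition is {\it unconditional} if there is a constant
$K$ with $\|\sum\theta_nx_n\|\le K\|\sum x_n\|$ for all finite sums with
$x_n\in X_n$ and $|\theta_n|\le1$. We call a sequence of operators $(T_n)$
on $X$ {\it adapted} to $(P_n)$ if
$$T_n=P_nT_nP_n\ \text{ for all } n\qquad\text{and}\qquad
\sup_n\|T_n\|<\infty.$$

Note that (MRP) is invariant under isomorphisms. It also passes to
complemented subspaces, since a semigroup on such a subspace can be
extended by the identity on a complement.

\begin{Lem}\label{gen}
Let $(P_n)$ be a Schauder decomposition of $X$, and let $A_n$ be operators
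on $X_n$ with $\|A_n-I\|\le1/2$. Then
$$S(z)=\sum_{n\ge1}e^{-2^nzA_n}P_n,\qquad |\arg z|<\pi/6,$$
is a bounded analytic semigroup with $\int_0^\infty\|S(s)\|\,ds<\infty$.
Its negative generator $B$ equals $2^nA_n$ on $X_n$.
\end{Lem}

\begin{proof}
Let $L$ bound the norms of the $P_n$ and of their partial sums. For
$|\arg w|<\pi/6$ we have
$$\|e^{-wA_n}\|\le e^{-\operatorname{Re}w+|w|/2}\le e^{-|w|/3},
\qquad\text{hence}\qquad \|e^{-wA_n}-I\|\le2|w|.$$
So the series converges in norm, locally uniformly, and
$\int_0^\infty\|S(s)\|\,ds\le3L$. Replacing the exponential by $I$ in the
terms with $2^n|z|\le1$, we find
$$\|S(z)\|\le L+L\sum_{2^n|z|\le1}2^{n+1}|z|
+L\sum_{2^n|z|>1}e^{-2^n|z|/3}\le L\Big(5+\sum_{k\ge0}e^{-2^k/3}\Big).$$
The semigroup law and strong continuity at $0$ hold on $X_0$, hence on $X$
by density. The last assertion is clear.
\end{proof}

\begin{Prop}\label{trans}
Suppose that the operator $B$ of Lemma \ref{gen} has (MR). For a
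trigonometric polynomial $f$ with coefficients in $X_0$, put
$$Mf(t)=\sum_k ik(ik+B)^{-1}\hat f(k)e^{ikt}.$$
Then $\|Mf\|_2\le C\|f\|_2$, with $C$ independent of $f$.
\end{Prop}

\begin{proof}
The function $v(t)=\int_0^\infty S(s)f(t-s)\,ds$ is the trigonometric
polynomial with coefficients $(ik+B)^{-1}\hat f(k)\in X_0$. Thus
$v'+Bv=f$, $v'=Mf$ and $\|v\|_2\le3L\|f\|_2$. Now $u(t)=tv(t)$ satisfies
$u(0)=0$ and $u'+Bu=tf+v$. By (MR) and the closed graph theorem, the norm
of $u'$ in $L^2([0,4\pi);X)$ is at most a constant times $\|f\|_2$. The
same is then true of $tv'=u'-v$. It remains to observe that $t\ge1$ on the
period $[2\pi,4\pi)$.
\end{proof}

We also need Khintchine's inequality for the $\gamma_n$, and recall its
classical proof.

\begin{Lem}\label{khin}
If $a=(a_n)$ is a finite sequence of scalars, then
$\|a\|_{\ell_2}\le\sqrt2\,\|\sum a_n\gamma_n\|_1$.
\end{Lem}

\begin{proof}
Let $\varphi=\sum a_n\gamma_n$, so that $\|\varphi\|_2=\|a\|_{\ell_2}$.
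The integer $2^j+2^k$ determines $\{j,k\}$, whence
$\|\varphi\|_4^4=\|\varphi^2\|_2^2\le2\|\varphi\|_2^4$. Insert this in
H\"older's inequality
$\|\varphi\|_2^2\le\|\varphi\|_1^{2/3}\|\varphi\|_4^{4/3}$.
\end{proof}

\section{The results}

The following estimate is the only point at which semigroups enter.

\begin{Thm}\label{rad}
Let $X$ have (MRP), and let $(T_n)$ be adapted to a Schauder decomposition
$(P_n)$ of $X$. There is a constant $C$ such that
$$\Big\|\sum\gamma_nT_nx_n\Big\|_2\le C\Big\|\sum\gamma_nx_n\Big\|_2
\quad\text{and}\quad
\Big\|\sum\gamma_nT_n^*x_n^*\Big\|_2\le
C\Big\|\sum\gamma_nx_n^*\Big\|_2$$
for all finite sums with $x_n\in P_nX$ and $x_n^*\in P_n^*X^*$.
\end{Thm}

\begin{proof}
We may assume that $\|T_n\|\le1/4$. On $X_n$ let
$$A_n=(1+i)(I+T_n)^{-1}-iI.$$
Then $\|A_n-I\|\le\sqrt2/3<1/2$, so Lemma \ref{gen} and Proposition
\ref{trans} provide $B$ and $M$. The resolvent of $B$ commutes with $P_n$,
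and on $X_n$ we have
\begin{equation}\label{symbol}
i2^n(i2^n+B)^{-1}=i(i+A_n)^{-1}=c(I+T_n),\qquad c=\frac{i}{1+i}.
\end{equation}
For $f=\sum\gamma_nx_n$ this gives $Mf=cf+c\sum\gamma_nT_nx_n$, and the
first inequality follows.

For the second, let $g=\sum\gamma_nx_n^*$ and $h=\sum\gamma_nT_n^*x_n^*$,
and use the pairing
$$\langle f,g\rangle=\int_0^{2\pi}\langle f(-t),g(t)\rangle\frac{dt}{2\pi}
=\sum_k\langle\hat f(k),\hat g(k)\rangle.$$
Since $x_n^*=P_n^*x_n^*$, (\ref{symbol}) shows that
$\langle Mf,g\rangle=c\langle f,g+h\rangle$ for every trigonometric
polynomial $f$ with coefficients in $X_0$. Hence
$|\langle f,h\rangle|\le C\|f\|_2\|g\|_2$ for a suitable $C$. These $f$
are dense in $L^2([0,2\pi);X)$, which norms $L^2([0,2\pi);X^*)$. So
$\|h\|_2\le C\|g\|_2$.
\end{proof}

\begin{Cor}\label{diag}
If moreover $(P_n)$ is unconditional, then $\sum T_n$ converges strongly
to a bounded operator.
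\end{Cor}

\begin{proof}
Unconditionality allows us to remove the factors $\gamma_n(t)$ from the
first inequality, at the cost of a constant. So the partial sums of
$\sum T_n$ are uniformly bounded, and they converge on $X_0$.
\end{proof}

We come to the main theorem.

\begin{Thm}\label{basis}
Let $X$ be a Banach space with a normalized unconditional basis
$(e_n)_{n\ge1}$. If $X$ has (MRP), then $(e_n)$ is equivalent to the unit
vector basis of $\ell_2$. Consequently, $X$ has (MRP) if and only if
$X\simeq\ell_2$.
\end{Thm}

\begin{proof}
The second statement follows from the first and de Simon's theorem. Assume
that $X$ has (MRP), and renorm it by
$\sup_{|\theta_n|\le1}\|\sum\theta_na_ne_n\|$. The basis and its
coordinate functionals are now normalized, and the norm of a finite
combination of either is a non-decreasing function of the moduli of the
coefficients.

Suppose that the conclusion fails. Then it fails for one of the sequences
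$(e_{2n})$ and $(e_{2n-1})$. Call this sequence $(y_n)$. No tail of
$(y_n)$ is equivalent to the basis of $\ell_2$, so we can cut the positive
integers into consecutive finite intervals $J_1,J_2,\dots$ such that {\it
no constant $\kappa$ satisfies}
\begin{equation}\label{goal}
\kappa^{-1}\|a\|_{\ell_2}\le\Big\|\sum_{n\in J_m}a_ny_n\Big\|
\le\kappa\|a\|_{\ell_2}
\qquad\text{for all $m$ and all $a=(a_n)_{n\in J_m}$}.
\end{equation}
Let $\Omega_m$ be the multiplicative group $\{-1,1\}^{J_m}$. Relabel the
other half of the basis as $(z_\omega)$, where $\omega$ runs through the
disjoint union of the $\Omega_m$. We write $y_n^*$ and $z_\omega^*$ for
the coordinate functionals, and $Q_m$ for the basis projection onto
$[z_\omega:\omega\in\Omega_m]$.

\smallskip
{\it Step 1: translations.} For $g\in\Omega_m$ let
$$\tau_g=\sum_{\omega\in\Omega_m}z_\omega^*\otimes z_{g\omega}.$$
We claim that $\|\tau_g\|\le K$, with $K$ independent of $m$ and $g$. For
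each $m$ choose $g^{(m)}\in\Omega_m$ whose translation has the largest
norm. The sets $\{z_\omega,z_{g^{(m)}\omega}\}$, for all $m$ and
$\omega\in\Omega_m$, and the singletons $\{y_n\}$ partition the basis, and
so define an unconditional decomposition. On the span of a set of the first
kind $\tau_{g^{(m)}}$ acts as a permutation of at most two basis vectors,
and has norm at most $2$. Taking the zero operator on each $[y_n]$, we
obtain an adapted sequence. Its sum $T$ is bounded by Corollary
\ref{diag}, and $\tau_{g^{(m)}}=TQ_m$. The claim follows with $K=\|T\|$.

\smallskip
{\it Step 2: a martingale decomposition.} For $n\in J_m$ let $E_n$ be the
average of the $\tau_g$ over the subgroup
$\{g\in\Omega_m:g_k=1\text{ for all }k\le n\}$. In other words, $E_n$ is
$Q_m$ followed by the conditional expectation with respect to the
variables $\omega_k$, $k\le n$. We have $\|E_n\|\le K$ and
$E_nE_k=E_{\min(n,k)}$ for $n,k\in J_m$, and $E_n=Q_m$ for $n=\max J_m$.
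Put
$$P_n=y_n^*\otimes y_n+E_n-E_{n-1},$$
where the term $E_{n-1}$ is omitted if $n=\min J_m$. These are projections
with $P_nP_k=0$ for $n\ne k$, and for $n\in J_m$
$$P_1+\dots+P_n=\Big(\sum_{k\le n}y_k^*\otimes y_k+\sum_{j<m}Q_j\Big)+E_n.$$
These sums have norm at most $1+K$, and each basis vector is fixed by all
but finitely many of them. So $(P_n)$ is a Schauder decomposition of $X$.

For $n\in J_m$ define the Rademacher vectors
$$r_n=\frac1{\alpha_m}\sum_{\omega\in\Omega_m}\omega_nz_\omega,\qquad
r_n^*=\frac1{\beta_m}\sum_{\omega\in\Omega_m}\omega_nz_\omega^*,$$
where $\alpha_m=\|\sum_{\omega\in\Omega_m}z_\omega\|$ and
$\beta_m=\|\sum_{\omega\in\Omega_m}z_\omega^*\|$. Both have norm one. For
$g\in\Omega_m$ we have $\tau_gr_n=g_nr_n$ and $\tau_g^*r_n^*=g_nr_n^*$.
Hence $P_n$ fixes $r_n$ as well as $y_n$, and $P_n^*$ fixes $r_n^*$ as
well as $y_n^*$. Therefore the sequence
$$T_n=y_n^*\otimes r_n+r_n^*\otimes y_n$$
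is adapted to $(P_n)$. It satisfies $T_ny_n=r_n$ and $T_n^*y_n^*=r_n^*$.
Let $C$ be the constant given for it by Theorem \ref{rad}.

\smallskip
{\it Step 3: the $\ell_2$-estimates.} Fix $m$ and $a$. In the sums below,
$n\in J_m$ and $\omega\in\Omega_m$. By Theorem \ref{rad}, the triangle
inequality and Lemma \ref{khin},
\begin{align*}
C\Big\|\sum_na_ny_n\Big\|
&\ge\int_0^{2\pi}\Big\|\sum_na_n\gamma_n(t)r_n\Big\|\frac{dt}{2\pi}\\
&=\frac1{\alpha_m}\int_0^{2\pi}\Big\|\sum_\omega
\Big|\sum_na_n\omega_n\gamma_n(t)\Big|\,z_\omega\Big\|\frac{dt}{2\pi}\\
&\ge\frac1{\alpha_m}\Big\|\sum_\omega
\Big\|\sum_na_n\omega_n\gamma_n\Big\|_1z_\omega\Big\|
\ \ge\ \frac{\|a\|_{\ell_2}}{\sqrt2}.
\end{align*}
This is the left inequality in (\ref{goal}), with $\kappa=\sqrt2\,C$. The
same computation with $y_n^*$, $r_n^*$, $z_\omega^*$ and $\beta_m$ gives
$\|b\|_{\ell_2}\le\kappa\|\sum b_ny_n^*\|$ for all $b=(b_n)_{n\in J_m}$.
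Now $\sum a_ny_n$ is normed by some functional of norm one. After
composition with the basis projection onto $[y_n:n\in J_m]$, we may take
it of the form $\sum b_ny_n^*$. Then
$$\Big\|\sum a_ny_n\Big\|=\sum a_nb_n\le\kappa\|a\|_{\ell_2}.$$
Thus (\ref{goal}) holds, a contradiction.
\end{proof}

\begin{Cor}\label{Lp}
The space $c_0$ fails (MRP), and so do $\ell_p$ and $L^p(0,1)$ for
$1\le p<\infty$, $p\ne2$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{basis} to the unit vector bases, and recall that
$\ell_p$ is complemented in $L^p(0,1)$.
\end{proof}

We now derive the other results of \cite{KL}. Except in Theorem
\ref{bochner}, the reductions are those of that paper.

\begin{Thm}\label{unc}
If $X$ has (MRP) and $(P_n)$ is an unconditional decomposition of $X$,
then $x\mapsto(P_nx)$ is an isomorphism of $X$ onto
$(\sum\oplus X_n)_{\ell_2}$.
\end{Thm}

\begin{proof}
Take any unit vectors $u_n\in X_n$, and $u_n^*\in X^*$ with
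$\|u_n^*\|=u_n^*(u_n)=1$. By Corollary \ref{diag},
$\sum(P_n^*u_n^*)\otimes u_n$ is a bounded projection onto $[u_n:n\ge1]$.
This subspace therefore has (MRP), and by Theorem \ref{basis} its
unconditional basis $(u_n)$ is equivalent to that of $\ell_2$. Hence a
series $\sum x_n$ with $x_n\in X_n$ converges exactly when
$\sum\|x_n\|^2<\infty$. The closed graph theorem finishes the proof.
\end{proof}

For Bochner spaces we use Kwapie\'n's theorem \cite{K}. If
$(\varepsilon_n)$ are the Rademacher functions on $(0,1)$, it says that
$X$ is isomorphic to a Hilbert space as soon as
$\|\sum\varepsilon_nx_n\|_{L^2((0,1);X)}$ is equivalent to
$(\sum\|x_n\|^2)^{1/2}$, uniformly over finite sequences in $X$.

\begin{Thm}\label{bochner}
Let $X\ne\{0\}$ and $1\le p<\infty$. Then $L^p((0,1);X)$ has (MRP) exactly
when $p=2$ and $X$ is isomorphic to a Hilbert space.
\end{Thm}

\begin{proof}
Sufficiency is de Simon's theorem. If $L^p((0,1);X)$ has (MRP), then
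$p=2$, because this space contains a complemented copy of $\ell_p$. The
space $W=L^2((0,1);X)\oplus_2\ell_2(X)$ is isomorphic to a complemented
subspace of $L^2((0,1);X)$, so it has (MRP) too. Let $E_n$ be the
conditional expectation with respect to
$\varepsilon_1,\dots,\varepsilon_n$, let $E_0=0$, and let
$j_n:X\to\ell_2(X)$ be the $n$-th coordinate embedding. For
$(f,\xi)\in W$ put
$$P_n(f,\xi)=\big((E_n-E_{n-1})f,\ j_n\xi_n\big),\qquad
T_n(f,\xi)=\Big(\varepsilon_n\xi_n,\ j_n\int_0^1\varepsilon_nf\Big).$$
Then $(P_n)$ is a Schauder decomposition of $W$, the sequence $(T_n)$ is
adapted to it, and $T_n$ interchanges $(\varepsilon_nx,0)$ and $(0,j_nx)$.
Theorem \ref{rad}, applied to vectors of each of these two forms, shows
that
$$\int_0^{2\pi}\Big\|\sum\gamma_n(t)\varepsilon_nx_n
\Big\|^2_{L^2((0,1);X)}\frac{dt}{2\pi}$$
is equivalent to $\sum\|x_n\|^2$. By Kahane's contraction principle,
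removing the unimodular scalars $\gamma_n(t)$ changes the inner norm by a
factor between $1/2$ and $2$. So Kwapie\'n's theorem applies.
\end{proof}

For lattices we quote three standard facts. They are stated for real
spaces, and are applied to the real part of a complex lattice.
\begin{enumerate}
\item[(a)] An order continuous Banach lattice in which every normalized
disjoint sequence is equivalent to the unit vector basis of $\ell_2$ is
isomorphic to a Hilbert space \cite[Lemma 1.b.13]{LIT}.
\item[(b)] A separable Banach lattice which is not order continuous
contains a copy of $c_0$ \cite[1.a.5, 1.a.7]{LIT}.
\item[(c)] Every copy of $c_0$ in a separable Banach space is complemented
\cite{S}.
\end{enumerate}

\begin{Thm}\label{lat}
Let $X$ be a Banach lattice which is order continuous or separable. Then
$X$ has (MRP) exactly when it is isomorphic to a Hilbert space.
\end{Thm}

\begin{proof}
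Only necessity needs proof, so let $X$ have (MRP). By (b), (c) and
Corollary \ref{Lp}, $X$ is order continuous in either case. Given a
normalized disjoint sequence $(f_n)$, let $P_n$, for $n\ge2$, be the
projection onto the band generated by $f_n$. Let $P_1$ be the projection
onto the band of elements disjoint from all of $f_2,f_3,\dots$. By order
continuity $(P_n)$ is an unconditional decomposition, and $f_n\in X_n$ for
every $n$. Theorem \ref{unc} shows that $(f_n)$ is equivalent to the basis
of $\ell_2$, and (a) applies.
\end{proof}

\section{Final remarks}

\medskip\noindent
1) The proof of Theorem \ref{basis} uses (MR) for just two operators. If
the basis is not equivalent to that of $\ell_2$ and the translations
$\tau_g$ are not uniformly bounded, the generator arising in Step 1 fails
(MR). If they are uniformly bounded, the generator arising in Step 2 does.
For the unit vector basis of $c_0$ or $\ell_p$ one has $K=1$, so Step 1 is
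not needed and a single formula gives a counterexample on $c_0$ and on
every $\ell_p$, $p\ne2$.

\smallskip\noindent
2) The independence of (MR) from $p$ is only a convenience for Theorem
\ref{basis}. Starting from $L^p$-maximal regularity for one fixed
$p\in(1,\infty)$, the same proof gives Theorem \ref{rad} with
$\|\cdot\|_p$ in the first inequality and $\|\cdot\|_{p/(p-1)}$ in the
second. This is enough for Corollary \ref{diag} and for Step 3.

\smallskip\noindent
3) Unconditionality is essential to Steps 1 and 3. The argument therefore
does not decide the question, raised in \cite{KL}, whether (MRP)
characterizes $\ell_2$ among all spaces with a Schauder basis. Partial
results are in \cite{KL2}.

\end{document}
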